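\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Slow Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Brownian polymer of Durrett and Rogers on the line, with an odd, short-range and purely repulsive interaction $f$. T\'oth and Werner conjectured that such a polymer scales like $t^{2/3}$. We disprove this conjecture. For $f(x)=x^3e^{-x^2}$, and for a general class of compactly supported $f$ with $f'(0)=0$, the range up to time $t$ is almost surely smaller than every power of $t$. In particular, the zero speed conjecture of Durrett and Rogers holds for these interactions. The polymer is slowed down by a cascade of traps, each generation of which provides the walls of the next.
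\end{abstract}

\section{Introduction and main result}

Let $B$ be a standard Brownian motion and let $f:\R\to\R$ be bounded and Lipschitz. The \emph{Brownian polymer} of Durrett and Rogers \cite{DR} is the unique strong solution of
$$
X_t=B_t+\int_0^t ds\int_0^s f(X_s-X_u)\,du .
$$
Write $L_t=\int_0^t\delta_{X_u}\,du$ for its occupation measure, and
$$
\Delta_t(x):=\int f(x-z)\,L_t(dz),
$$
so that $dX_t=dB_t+\Delta_t(X_t)\,dt$. As in \cite{ETW}, we call $\Delta_t$ the \emph{stream}. We consider the self-repelling case, where $f$ is odd and $xf(x)\ge0$. Every piece of the past trajectory then pushes the polymer away from itself.

Two conjectures have been made for self-repelling interactions with fast decay at infinity. Both are recorded in \cite[Section 1.1]{TTV}, for odd $f$ with $\sgn f(x)=\sgn x$. Durrett and Rogers conjectured that $X_t/t\to0$ almost surely. T\'oth and Werner conjectured, under the same assumptions, that the correct scale is $t^{2/3}$, i.e.\ that $X_t/t^{2/3}$ has a non-degenerate limit law. This is how the ``true'' self-avoiding walk with edge repulsion behaves \cite{T}, and that walk is now known to converge to the true self-repelling motion of \cite{TW}, see \cite{KP,KMMP}.

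For the polymer itself, laws of large numbers were proved in \cite{CM} for non-negative $f$ and in \cite{MT} for repulsion with heavy tails. The closest result on the two conjectures is due to Tarr\`es, T\'oth and Valk\'o \cite{TTV}. They assume that $f=-b'$ with $b$ positive definite, and they add a stationary Gaussian initial stream. In that setting they prove zero speed and the bounds $t^{5/4}\lesssim\EE X_t^2\lesssim t^{3/2}$, the lower one in the sense of Laplace transforms. Positive definiteness is also assumed in the limit theorems of \cite{HTV,CG} in higher dimensions. We know of no earlier published result that decides either conjecture for a non-zero $f$ in the original model, with no initial stream.

Positive definiteness forces $f'(0)>0$. Here we look at interactions with $f'(0)=0$. Throughout the paper, $f$ is odd, bounded, Lipschitz, non-negative on $[0,\infty)$, and
\begin{equation}\label{power}
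f(x)\sim c_0x^q\quad\text{as }x\downarrow0,\qquad\text{for some }c_0>0\text{ and }q>1 .
\end{equation}

\begin{theorem}\label{main}
Suppose in addition that one of the following holds:
\begin{itemize}
\item[(a)] For some $R<\infty$, $f$ is positive on $(0,R)$ and vanishes on $[R,\infty)$, and it is $C^1$ and non-increasing on some interval $(R_0,R)$.
\item[(b)] $f(x)=c_0x^3e^{-x^2}$.
\end{itemize}
Then for every $\eps>0$ and all large $T$,
$$
\PP\Big(\max_{t\le T}|X_t|>T^\eps\Big)\le\exp(-T^{\eps/2}).
$$
Consequently, $T^{-\eps}\max_{t\le T}|X_t|\to0$ almost surely and in every $L^p$, $p<\infty$.
\end{theorem}

The function in (b) is analytic, strictly repulsive and has a Gaussian tail, so the conjecture of T\'oth and Werner is false. Case (a), which contains $C^\infty$ functions, shows that compact support does not save it. On the other hand, the conjecture of Durrett and Rogers is true for all these interactions. Note that there is no condition on the strength of $f$: an arbitrarily weak repulsion can make a Brownian motion slower than any power of time.

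Let us describe the mechanism. Two large heaps of occupation time on either side of a point create a well there, with a stream close to $-ky$ at distance $y$ from the bottom. Inside the well the polymer fluctuates on the scale $k^{-1/2}$. After a time $m$ it has built a new heap, whose repulsion is of order $my^q$. The polymer is released only when $m$ is roughly $k^{(q+1)/2}$, so the new heap is much bigger than the two old ones. We can choose the side on which it leaves the well at a very small cost, and so we can steer it into a new well whose walls are made of the bigger heaps.

The method has a parallel in the work of Erschler, T\'oth and Werner on stuck walks \cite{ETW} (see also \cite{K}). Their key idea is that during a time $n$ the walker only overcomes streams of logarithmic size. Since the stream is linear in the local time, large local times then obey deterministic relations, which can be studied separately from the probabilistic estimates. In \cite{ETW} these relations describe one permanent trap, held together by an attractive part of the interaction. We have no attraction and our traps are temporary. We use a similar logarithmic threshold to prescribe the mass of each heap, and our deterministic relations form a recursion between generations of heaps. That pure repulsion might produce traps was suggested, for lattice walks, by a heuristic one-generation scenario in \cite[Section 2.3]{ETW2} and by simulations in \cite{G}.

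\section{Probabilistic part of the proof}

Let $(\cF_t)$ be the filtration of $B$ and let $\tau_y$ be the hitting time of $y$ by $X$. We fix $\Lambda\ge1$ that bounds both $|f|$ and the Lipschitz constant of $f$. A measure of mass $m$ thus creates a stream that is bounded by $\Lambda m$ and is $\Lambda m$-Lipschitz.

The theorem rests on the following trapping statement, proved in Sections \ref{s:compact} and \ref{s:gauss}.

\begin{proposition}\label{trap}
Assume (a) or (b), and let $\eps>0$. For all large $T$ and all $y\ge0$,
$$
\PP\big(\tau_{y+\log T}>T\bigm|\cF_{\tau_y}\big)\ge T^{-\eps}\qquad\text{on }\{\tau_y\le T\}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the proposition with $\eps/3$ at the levels $y=i\log T$, $0\le i<\lfloor T^\eps/\log T\rfloor$. Since $X$ and $-X$ have the same law,
$$
\PP\Big(\max_{t\le T}|X_t|>T^\eps\Big)\le2\big(1-T^{-\eps/3}\big)^{\lfloor T^\eps/\log T\rfloor}\le\exp(-T^{\eps/2})
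$$
for large $T$. As $\eps$ is arbitrary, almost sure convergence follows from the Borel--Cantelli lemma along integer times. Convergence in $L^p$ follows from the Cauchy--Schwarz inequality and the bound $|X_t|\le|B_t|+\Lambda t^2$.
\end{proof}

In the rest of this section we estimate the cost of the operations from which the traps will be assembled. In Lemmas \ref{moves} and \ref{well}, $\sigma$ is a stopping time, we work on $\{\sigma<\infty\}$, and $x=X_\sigma$. Probabilities are conditional on $\cF_\sigma$, and the parameters of an operation may be $\cF_\sigma$-measurable.

For $x'>x$ and $h>0$, we say that the polymer \emph{moves to $x'$ with margin $h$} if it hits $x'$ by time $\sigma+1$ without hitting $x-h$. Moves to the left are defined, and estimated, symmetrically.

\begin{lemma}\label{moves}
There is a constant $C=C(f)$ such that the following holds.
\begin{itemize}
\item[(i)] If $\Delta_\sigma\ge v$ on $[x-h,x']$, where $v\ge\max(2\Lambda,\,2/h,\,4(x'-x+h))$, then the move has probability at least $1/2$.
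\item[(ii)] If $\Delta_\sigma\ge-K$ on $[x-h,x']$, where $h\le1\le K$ and $x'-x\le K$, then the move has probability at least $he^{-CK^2}$.
\item[(iii)] If $|\Delta_\sigma|\le K$ on $[x-w,x+w]$ and $w\le1\le m$, then the polymer stays in this interval up to time $\sigma+m$ with probability at least
$\exp\{-Cm(w^{-2}+K^2+m^2w^{2q})\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $B'_s=B_{\sigma+s}-B_\sigma$. During one unit of time the stream changes by at most $\Lambda$.

(i) The drift is at least $v/2$ during the move. It therefore suffices that $B'_s>-h-vs/4$ for all $s$, which has probability $1-e^{-hv/2}\ge1/2$.

(ii) It suffices that $B'_s-(K+\Lambda)s$ stays above $-h$ on $[0,1]$ and ends in $[K,K+1]$. The Cameron--Martin formula and the reflection principle give the bound.

(iii) A Brownian motion realizes the event with probability $p_0\ge e^{-Cm/w^2}$. As $|f(z)|\le C|z|^q$, the drift is bounded by $K'=K+Cmw^q$ until the polymer leaves the interval or time $m$ has elapsed. By Girsanov's theorem and the Cauchy--Schwarz inequality, the probability is at least $p_0^2e^{-mK'^2}$.
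\end{proof}

The next lemma lets the polymer get away from its past, whatever that past is.

\begin{lemma}\label{fresh}
Let $y\ge0$ and $D,u>0$. Given $\cF_{\tau_y}$, on $\{\tau_y<\infty\}$, the probability that either $\tau_{y+D}=\infty$ or $L_{\tau_{y+D}}((y,\infty))\le u$ is at least $\PP(B_u>D+\Lambda u^2)$.
\end{lemma}

\begin{proof}
Let $S_t=L_t((y,\infty))$, so that $S_{\tau_y}=0$. When $X_t>y$, the mass in $(-\infty,y]$ pushes to the right, and hence $\Delta_t(X_t)\ge-\Lambda S_t$. Tanaka's formula and the Dambis--Dubins--Schwarz theorem give
$$
(X_t-y)^+\ge B''_{S_t}-\Lambda S_t^2/2,\qquad t\ge\tau_y,
$$
where $B''$ is a Brownian motion independent of $\cF_{\tau_y}$, possibly on an enlarged space. If $B''_u>D+\Lambda u^2$, then $S$ cannot reach $u$ before $\tau_{y+D}$.
\end{proof}

We come to the main estimate. It says that, at a cost smaller than any power, we can prescribe the time spent in a well (to first order) together with the side of the exit. Fix $\ell_0>0$ such that $f(z)\ge c_0z^q/2$ on $(0,2\ell_0]$.

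\begin{lemma}\label{well}
Let $K\ge1$ and $\eps>0$. There exist $A\ge3$ and $a,\eta,k_0>0$ with the following property. For $k\ge k_0$, put
\begin{equation}\label{scales}
\lambda=a\log k,\qquad w=\sqrt{\lambda/k},\qquad m=\frac{k}{c_0w^{q-1}}=\frac{k^{(q+1)/2}}{c_0\lambda^{(q-1)/2}} .
\end{equation}
Suppose that $Aw\le\ell\le\ell_0$, that $\Delta_\sigma$ is $Kk$-Lipschitz on $[x-\ell,x+\ell]$, and that
\begin{equation}\label{harmonic}
|\Delta_\sigma(x+y)+ky|\le\eta kw\qquad\text{for }|y|\le Aw .
\end{equation}
Choose one endpoint of $(x-Aw,x+Aw)$. With probability at least $m^{-\eps}$, the polymer first stays in $[x-w,x+w]$ for a time between $(1-1/\lambda)m$ and $m$, and then, within one more unit of time, leaves $(x-Aw,x+Aw)$ through the chosen endpoint. At that moment the stream $\Delta$ satisfies
\begin{equation}\label{push}
\pm\Delta(x\pm y)>kw\qquad\text{for }(A-1)w\le y\le\ell .
\end{equation}
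\end{lemma}

We refer to this event as \emph{filling the well}. The occupation measure of its first period is called a \emph{heap}.

\begin{proof}
We start with \eqref{push}. Choose $A\ge3$ such that $2^{-q-2}(A-1)^{q-1}\ge K+3$. At the points $x\pm y$ in question, the outward stream of the new heap is at least
$$
\frac m2\cdot\frac{c_0}2\Big(\frac y2\Big)^q=2^{-q-2}\,ky\,(y/w)^{q-1}\ge(K+3)ky .
$$
The rest of the stream has absolute value at most $\eta kw+Kky+\Lambda$. We will have $\eta\le1$ and $kw\ge\Lambda$, so \eqref{push} follows.

The probability estimate uses the standard arguments for exit from a potential well \cite{FW}. We give them in full because the drift depends on the path. By symmetry we consider the right endpoint. Put
$$
\psi(z)=\sgn(z)|z|^q,\qquad U(z)=z-\psi(z),\qquad H=\int_0^1U(z)\,dz>0 .
$$
Take $\delta\in(0,H)$ so small that $a:=(q+3)/(4H-2\delta)$ satisfies $4a\delta\le\eps$. Then, as $k\to\infty$,
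\begin{equation}\label{N}
N:=km=e^{(2H-\delta+o(1))\lambda}.
\end{equation}
Since $m\ge k$ for large $k$, it is enough to obtain the lower bound $e^{-4\delta\lambda}$.

Let $\gamma>0$ be a small constant, chosen below, and let $\eta=\gamma^q$. The process $Z_s=(X_{\sigma+s/k}-x)/w$ satisfies $dZ_s=\lambda^{-1/2}dB'_s+D_s(Z_s)\,ds$ for a Brownian motion $B'$. We only consider $|z|\le A$ and times $s\le N$ before $Z$ leaves $(-A,A)$. By \eqref{power} and \eqref{harmonic}, for large $k$,
$$
\Big|D_s(z)+z-\frac1N\int_0^s\psi(z-Z_r)\,dr\Big|\le2\gamma^q .
$$
Let $Q_s=N^{-1}\int_0^s1_{\{|Z_r|>\gamma\}}dr$. As long as $Q_s\le2\gamma^q$, it follows that, with $C=C(A,q)$ and $k$ large,
\begin{align}
\sgn(z)D_s(z)&\le-u(|z|),\quad\text{where }u(z):=z-(z+\gamma)^q-C\gamma^q,\label{inward}\\
|D_s(z)+U(z)|&\le C\gamma\quad\text{if }s\ge(1-1/\lambda)N .\label{late}
\end{align}

Choose $z_0\in(0,1)$ and $\alpha\in(0,2)$ with $\alpha\int_0^{z_0}U>2H-\delta/2$, and put $\iota=\delta/(2A+2)$. Now fix $\gamma$ so small that
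$$
u>0\text{ on }[\gamma/2,z_0],\qquad\alpha\int_\gamma^{z_0}u>2H-\delta/2,\qquad C\gamma\le\iota .
$$
The first condition can be met because $u$ is concave and $q>1$.

\medbreak
We first show that the polymer is unlikely to leave early. Let $\chi:[0,\infty)\to[0,1]$ be smooth, zero on $[0,\gamma/2]$, positive on $(\gamma/2,\infty)$ and equal to $1$ on $[\gamma,\infty)$. Define
$$
V(z)=\int_0^{|z|}\chi u,\qquad\Phi=e^{\alpha\lambda V},\qquad
\zeta=N\wedge\inf\{s:|Z_s|=z_0\text{ or }Q_s=\gamma^q\}.
$$
Before $\zeta$ we have $V'D_s\le-V'^2$ at $Z_s$, by \eqref{inward}. The It\^o drift of $\Phi(Z_s)$ is therefore at most
$$
\Phi\cdot\big(\alpha V''/2-\alpha(1-\alpha/2)\lambda V'^2\big).
$$
Where the bracket is positive, $V'=O(\lambda^{-1/2})$, and hence $V=o(1)$. For $\gamma\le|z|\le z_0$ and large $k$, the bracket is below $-1$ and $\Phi\ge e^{c\lambda}$, with $c=\alpha V(\gamma)>0$. It follows that
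$$
\EE\,\Phi(Z_\zeta)+e^{c\lambda}N\,\EE Q_\zeta\le1+Ne^{o(\lambda)} .
$$
Thus $\EE Q_\zeta\to0$. Since $\Phi(\pm z_0)\ge e^{(2H-\delta/2)\lambda}$, \eqref{N} also gives $\PP(|Z_\zeta|=z_0)\to0$. So $\PP(\zeta=N)\ge1/2$ for large $k$.

\medbreak
Next we count the opportunities to leave at the right time. Let $S=(A+2)/\iota$ and
$$
s_i=(1-1/\lambda)N+iS,\qquad0\le i<I:=\lfloor N/(\lambda S)\rfloor .
$$
Let $E_i$ be the event that $\zeta>s_i$ and that $Z$ leaves $(-A,A)$ through $A$ by time $s_i+S$. These events are disjoint, and each implies the event in the lemma, because $S/k\le1$.

Condition on the past up to $s_i$, on $\{\zeta>s_i\}$, and consider the period that ends at the exit from $(-A,A)$ or at time $s_i+S$, whichever comes first. During this period $Q_s\le\gamma^q+S/N\le2\gamma^q$, so \eqref{late} applies. Let $\widetilde\PP$ be the law under which the drift in this period is replaced by $v(Z_s)$, where $v=|U|+\iota$. Under $\widetilde\PP$, as $k\to\infty$, $Z$ converges in probability to the solution of $\dot z=v(z)$, uniformly in the starting point in $[-1,1]$. This solution passes $A$ before time $S$. By \eqref{late},
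$$
\tfrac12(v-D_s)^2\le2(U^++\iota)^2\le2(U^++\iota)\,v .
$$
Hence, with $\widetilde\PP$-probability tending to one, $E_i$ occurs and
$$
\frac12\int(v-D_s)^2(Z_s)\,ds\le2\int_{-1}^A(U^++\iota)\,dz+\frac\delta2=2H+\frac{3\delta}2 .
$$
The logarithm of $d\PP/d\widetilde\PP$ equals $-\lambda$ times the left-hand side, plus a stochastic integral of variance $O(\lambda)$. The conditional probability of $E_i$ is therefore at least $\frac12e^{-(2H+2\delta)\lambda}$ for large $k$. Summing over $i$ and using \eqref{N}, we get
$$
\PP\Big(\bigcup_iE_i\Big)\ge\frac I4\,e^{-(2H+2\delta)\lambda}=e^{-(3\delta+o(1))\lambda}\ge e^{-4\delta\lambda}.\qedhere
$$
\end{proof}

\section{Proof of the trapping statement for compact support}\label{s:compact}

We now prove Proposition \ref{trap} in case (a). We describe a sequence of operations, and check deterministically that each one meets the hypotheses of a lemma above whenever the earlier ones have succeeded. The occupation measure left during moves, and during the last period in Lemma \ref{well}, is called \emph{transit mass}.

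\medbreak
Let us fix the geometry. We may assume $R_0\ge R/2$. Since $f>0$ on $(0,R)$ and $f(R)=0$, there is $d\in((R+R_0)/2,R)$ with $f'(d)<0$. Then $d<R<2d$, and
\begin{equation}\label{reflect}
f(y)>f(2d-y)\qquad\text{for }0<y<d .
\end{equation}
Indeed, either the right-hand side vanishes, or $y>2d-R>R_0$, in which case $f(y)>f(d)\ge f(2d-y)$. Choose $\rho\in(0,\ell_0/2)$ such that $2d-R>5\rho$, $[d-5\rho,d+5\rho]\subset(R_0,R)$, and $f'\le f'(d)/2$ on this last interval. The point $jd$ is called \emph{site} $j$.

We use Lemma \ref{well} with a given $\eps>0$, with $K=3\Lambda/(2|f'(d)|)$ and with $\ell=2\rho$. Let $m_1$ be large, and put $m_0=1$, $w_1=1/m_1$, $\lambda_1=\infty$. For $g\ge1$, let
$$
k_g=2|f'(d)|\,m_g,
$$
and let $\lambda_{g+1},w_{g+1},m_{g+1}$ be given by \eqref{scales} with $k=k_g$. If $m_1$ is large enough, then
\begin{equation}\label{growth}
m_g^\beta\le m_{g+1}\le m_g^q\quad\text{for all }g\ge1,\qquad\text{where }\beta=(q+3)/4>1 .
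\end{equation}
Define the tolerances
$$
\delta_g=\frac1{\lambda_g}+\frac{g+m_{g-1}}{m_g},\qquad e_1=w_1,\qquad e_{g+1}=e_g+C_1\delta_g+w_{g+1},
$$
where $C_1=C_1(f,d)$ is chosen below. By \eqref{growth}, $\lambda_g$ grows at least geometrically, and both $\sum_g\delta_g$ and $\sup_ge_g$ tend to $0$ as $m_1\to\infty$. In this section, $o(1)$ refers to this limit and is uniform in $g$, and constants $C$ do not depend on $m_1$. We fix $m_1$ large enough for the inequalities below.

A \emph{heap of generation $g$ at site $j$} is a piece of occupation measure with mass in $[(1-\delta_g)m_g,m_g]$ and support within distance $e_g$ of $jd$.

\medbreak
Here is the scenario. We first apply Lemma \ref{fresh} with $D=R+d$ and $u=1$. If $\tau_{y+D}=\infty$, there is nothing more to do. Otherwise, after a translation, the polymer is at site $1$ and the mass of $(-R,\infty)$ is at most $1$. We count this mass as transit mass. The polymer will stay in $[0,\infty)$, so it feels nothing else from its past.

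It now performs passes $n=1,2,\dots$. Pass $n$ starts at site $2n-1$ and has three parts.
\begin{itemize}
\item The polymer stays within $w_1$ of site $2n-1$ for a time $m_1$, which creates a heap of generation $1$. It then moves to $(2n-2)d+\rho$ if $n\ge2$, and to $2d-\rho$ if $n=1$.
\item For $g=1,\dots,n-1$ and $j=2n-g-1$, it moves from $jd+\rho$ to the bottom of a well near site $j$, and fills it with a heap of generation $g+1$. If $g+1<n$, it exits on the left and moves to $(j-1)d+\rho$. If $g+1=n$, it exits on the right and moves to $(j+1)d-\rho$.
\item For $j=n+1,\dots,2n-1$, it moves from $jd-\rho$ to $(j+1)d-\rho$. Finally it moves to site $2n+1$.
\end{itemize}
All margins are at most $\rho$. Thus pass $n$ puts a heap of generation $g$ at site $2n-g$, for $1\le g\le n$. The walls of the well at $j=2n-g-1$ are two heaps of generation $g$. One is at $j+1$ and has just been built, and the other is at $j-1$ and comes from pass $n-1$.

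We need a bound on the smaller pieces of mass. Consider site $j=2n-g-1$ or $j=2n-g$ during pass $n$, with $g\ge1$. Only mass within distance $3d$ of $jd$, and only heaps at sites $j-2,\dots,j+2$, affect the stream on $[(j-1)d,(j+1)d]$. Pass $n'$ does not go beyond site $2n'+1$, so at most $Cg$ passes have come within $3d$ of $jd$. Each has left a transit mass at most $C$ there. Also, a site carries at most one heap of each generation. Therefore
\begin{equation}\label{debris}
\begin{gathered}
\text{the transit mass and the heaps of generation less than $g$ that act on}\\
\text{$[(j-1)d,(j+1)d]$ have total mass at most }C(g+m_{g-1})\le C\delta_gm_g .
\end{gathered}
\end{equation}

\medbreak
In the first part of a pass, and in its very last move, the stream is bounded by a constant depending only on $f$, $\eps$ and $m_1$. By Lemma \ref{moves}(ii) and (iii), these operations have probability bounded below.

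\medbreak
Consider next the second part, at site $j=2n-g-1$. Take $jd$ as the origin, and let $\Delta$ be the stream when the polymer has arrived at $\rho$. The heaps at sites $j\pm2$ do not act on $[-3\rho,3\rho]$. On this interval, $\Delta$ is created by the two heaps of generation $g$ near $\pm d$ and by the mass in \eqref{debris}. For $x=e_g+t\le2\rho$ with $t\ge0$, the monotonicity of $f$ near $d$ gives
$$
\Delta(x)\le m_gf(d+t)-(1-\delta_g)m_gf(d-t)+C\delta_gm_g\le m_g\big(-|f'(d)|\,t+C\delta_g\big).
$$
For a suitable $C_1$, the stream is therefore negative on $[e_g+C_1\delta_g,2\rho]$. In the same way it is positive on the mirror image of this interval. Let $x_*$ be its largest zero in $[-2\rho,2\rho]$. Then $|x_*|\le e_g+C_1\delta_g$, and by Lemma \ref{moves}(ii) the move to $x_*$ has probability bounded below.

Write $k=k_g$, $w=w_{g+1}$, $m=m_{g+1}$. Since $f'$ is continuous at $d$, \eqref{debris} shows that $\Delta'=-(1+o(1))k$ almost everywhere on $[x_*-Aw,x_*+Aw]$. The move changes the stream by at most $\Lambda=o(kw)$. So \eqref{harmonic} holds on arrival at $x_*$. The mass acting on $[-3\rho,3\rho]$ is at most $3m_g$, which gives the required Lipschitz bound. By Lemma \ref{well}, with probability at least $m^{-\eps}$ the polymer fills the well and exits on the prescribed side. By the definition of $e_{g+1}$, it has built a heap of generation $g+1$ at site $j$.

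Suppose that $g+1<n$, so that the polymer is now at $x_*-Aw$. By \eqref{push}, the stream is below $-kw$ on $[-\rho,x_*-(A-1)w]$. Further left, the new heap competes with the heap of generation $g+1$ at site $j-2$, and all other mass in range is $O(m_g)=o(m)$. For $y\in[\rho,d-\rho]$, the stream at $-y$ is therefore
$$
-m\big(f(y)-f(2d-y)+o(1)\big)\le-kw,
$$
by \eqref{reflect} and because $kw=o(m)$. Lemma \ref{moves}(i), with $v=kw$ and $h=w$, shows that the move to $-d+\rho$ has probability at least $1/2$. Note here that $vh=\lambda_{g+1}\ge2$. If $g+1=n$, the same argument applies to the right, where there is no competing heap.

\medbreak
In the third part, let $j=2n-g$ with $1\le g\le n-1$, and again take $jd$ as the origin. We claim that the stream is non-negative on $[-2\rho,d-\rho]$. All heaps at sites left of $j$ push to the right, and those at sites right of $j$ have generation less than $g$. On $[-2\rho,2\rho]$, the heap of generation $g+1$ at site $j-1$ contributes at least $m_{g+1}f(d+3\rho)/2$, against at most $Cm_g$. On $[2\rho,d-\rho]$, the heap of generation $g$ at site $j$ contributes at least $\frac12m_g\min_{[\rho,d]}f$, against at most $C\delta_gm_g$. This proves the claim. By Lemma \ref{moves}(ii), each of these moves has probability bounded below.

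\medbreak
It remains to multiply the estimates. Let $b=\beta/(\beta-1)$. By \eqref{growth}, $\prod_{g\le n}m_g\le m_n^b$. The first $n$ passes therefore succeed with probability at least
$$
\prod_{n'\le n}\Big(c^{n'}\prod_{g\le n'}m_g^{-\eps}\Big)\ge c^{n^2}m_n^{-b^2\eps},
$$
where $c\in(0,1)$ depends neither on $n$ nor on the past before $\tau_y$. Let $n$ be the first index with $m_n>2T$. Then $n=O(\log\log T)$ and $m_n\le(2T)^q$ for large $T$. The scenario lasts longer than $T$, advances by $O(\log\log T)$, and has probability at least $T^{-qb^2\eps-o(1)}$ as $T\to\infty$. Since $\eps$ is arbitrary and $b$ depends only on $q$, Proposition \ref{trap} follows in case (a). \qed

\section{Proof of the trapping statement for the Gaussian tail}\label{s:gauss}

Let now $f(x)=c_0x^3e^{-x^2}$. A large heap is felt far away, so we cannot keep the wells on a fixed lattice. Instead, the polymer will climb the tail of one big heap through a sequence of wells, until it builds a still bigger one. We use Lemma \ref{well} with a given $\eps>0$ and with $K=200$. Constants $C$ may depend on $c_0$ and $\eps$.

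\medbreak
We begin by leaving the past behind. Apply Lemma \ref{fresh} with $D=2\sqrt{\log T}$ and $u=\sqrt D$. Its event has probability at least $\exp(-CD^{3/2})$. If $\tau_{y+D}>T$, there is nothing more to do. Otherwise, at time $\tau_{y+D}$, the mass of $(-\infty,y]$ is at most $T$ and that of $(y,\infty)$ is at most $\sqrt D$. The stream is then at least $-\Lambda\sqrt D$ on $[y,\infty)$. By Lemma \ref{moves}(ii), the polymer moves a further distance $\sqrt D$ to the right with probability at least $e^{-CD}$. Both costs are $T^{-o(1)}$.

Take the present position as the origin, and call the present occupation measure the \emph{background}. Because $|f(x)|+|f'(x)|\le Ce^{-x^2/2}$, the stream of the background and its derivative are bounded on $[-2,\infty)$, uniformly in large $T$. The scenario will stay in this half-line.

We say that the polymer stands on a \emph{hill of size $\kappa$} if, after a translation, it is at $\kappa/2$ and its occupation measure without the background is $\mu+\nu$, where $\mu$ has mass $e^{\kappa^2}$ and support in $[-1,1]$, while $\nu$ has support in $[-10\kappa,\kappa/2]$ and satisfies
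\begin{equation}\label{hill}
\nu(\R)\le e^{0.9\kappa^2},\qquad\int e^{-(\kappa-z)^2}\nu(dz)\le e^{-0.1\kappa^2}.
\end{equation}

\begin{lemma}\label{round}
There is $\kappa_0$, independent of $T$, with the following property. Suppose that at a stopping time the polymer stands on a hill of size $\kappa\ge\kappa_0$. With conditional probability at least $e^{-4\eps\kappa^2}$, it stands at a later stopping time on a hill of size $\kappa'$, where $1.2\le\kappa'^2/\kappa^2\le1.3$, and it has stayed in $[0,2\kappa]$ in between (in the coordinates of the first hill).
\end{lemma}

Let us first deduce the proposition. The polymer can stay in $[-1,1]$ for a time $e^{\kappa_0^2}$ and then move to $\kappa_0/2$ with margin $1$. By Lemma \ref{moves}, this has probability bounded below, and it creates a hill of size $\kappa_0$. Apply Lemma \ref{round} repeatedly until $\kappa^2>\log T$. The values of $\kappa^2$ to which it is applied sum to at most $6\log T$, so the total probability is at least $T^{-24\eps-o(1)}$. More than $T$ units of time have then elapsed, and the polymer has advanced by $O(\sqrt{\log T})$. This proves Proposition \ref{trap} in case (b).

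\begin{proof}[Proof of Lemma \ref{round}]
Here $o(1)$ refers to $\kappa\to\infty$. Let $W$ be the stream of $\mu+\nu$, and let $J=[\kappa/2-1,\kappa+4]$. The function $x\mapsto\int e^{2xz-z^2}\nu(dz)$ is convex, and by \eqref{hill} it is at most $e^{0.9\kappa^2}$ at $x=0$ and at $x=\kappa$. Together with the condition on the support of $\nu$, this shows that the stream of $\nu$ and its derivative are bounded by $e^{0.9\kappa^2-x^2+O(\kappa)}$ on $J$. They are negligible against the stream of $\mu$, and so
\begin{equation}\label{wall}
\log W(x)=\kappa^2-x^2+O(\kappa),\qquad(\log W)'(x)=-2x+O(1)\qquad\text{on }J .
\end{equation}
Moreover, $W(\kappa-2)>e^\kappa$ and $W(\kappa+2)<1$.

The climb will follow an orbit of the map
$$
\Psi(g)=2g-\frac{g^2}{4(1-g)},\qquad0<g\le\frac12 .
$$
This map is increasing, and $\Psi(g)/g$ decreases from $2$ to $7/4$. Hence $\log\Psi(g)$ is a $1$-Lipschitz function of $\log g$. Iterating backwards from $1/3$, we find $g_1<\dots<g_I$, with $I=O(\log\kappa)$, such that
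$$
g_{i+1}=\Psi(g_i),\qquad0.1\log\kappa\le g_1\kappa^2\le0.2\log\kappa,\qquad g_{I-1}=\tfrac13,\qquad g_I=\tfrac58 .
$$
We will use $O(I)$ operations. The background and the new transit mass thus contribute $O(\log\kappa)$ to the stream and to its derivative, and only $O(1)$ before the first well.

\medbreak
The first well is built by force. Let $p=\kappa e^{g_1\kappa^2}\in[\kappa^{1.1},\kappa^{1.2}]$, and define $x_0\in(\kappa-2,\kappa+2)$ by $W(x_0)=p$. The polymer moves to $x_0$ by Lemma \ref{moves}(i), and then to $x_0+1$ by Lemma \ref{moves}(ii), both with margin $1$. By \eqref{wall}, $W\le1$ on $[x_0+1/4,x_0+2]$. By Lemma \ref{moves}(iii), the polymer stays within $p^{-1/4}$ of $x_0+1$ for a time $p$ with probability at least $\exp(-Cp^{3/2})$. Call the resulting measure the \emph{seed}. The polymer then moves to $x_0+1/2$, by Lemma \ref{moves}(ii) with margin $p^{-1/4}$ and an opposing stream at most $Cp^{1/4}$.

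On $[x_0-1,x_0+3/4]$ the seed pushes to the left with a strength of order $p$, whose logarithmic derivative is bounded. Let $x_1$ be the first point to the left of $x_0+1/2$ at which the stream equals $-\kappa$. By \eqref{wall}, this point exists, $W(x_1)\asymp p$, and $x_1=x_0+O(1/\kappa)$. The polymer moves to $x_1$ by Lemma \ref{moves}(i), with margin $1/4$. All these operations together have probability at least $\exp(-C\kappa^{1.8})$.

\medbreak
The polymer will now fill wells at points $x_1>x_2>\dots>x_I$. Write
$$
F_i=W(x_i),\qquad G_i=\log(F_i/\kappa),\qquad k_i=2x_{i-1}F_i,
$$
and let $\lambda_i,w_i,m_i$ be given by \eqref{scales} with $k=k_i$. Put
$$
\theta_i=\frac{\log(g_i\kappa^2)}{g_i\kappa^2}+\frac1\kappa .
$$
Since the $g_i$ grow geometrically, $\sum_{i\le I}\theta_i=o(1)$. We show by induction that
\begin{equation}\label{track}
\big|\log\big(G_i/(g_i\kappa^2)\big)\big|\le C\sum_{l\le i}\theta_l ,
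\end{equation}
and that on arrival at $x_i$ the hypotheses of Lemma \ref{well} hold with $k=k_i$ and $\ell=1/\kappa$. The error terms below only use $G_l/(g_l\kappa^2)\in[0.99,1.01]$ for $l\le i$, so their constants do not grow with $i$. Under this condition,
\begin{equation}\label{orders}
\begin{gathered}
x_i^2=\kappa^2-G_i+O(\kappa),\qquad\log m_i=2G_i+4\log\kappa+O(\log G_i),\\
w_i=o(1/\kappa),\qquad\kappa=o(k_iw_i),\qquad k_iw_i=o(F_i).
\end{gathered}
\end{equation}

For $i=1$ we have $G_1=g_1\kappa^2+O(1)$, which gives \eqref{track}. The stream at $x_1$ is $O(\kappa)=o(k_1w_1)$. Within distance $1/\kappa$ of $x_1$, its derivative is $(1+o(1))W'$. By \eqref{wall}, this is bounded by $200k_1$, and it equals $-(1+o(1))k_1$ within distance $Aw_1$. So Lemma \ref{well} applies.

Suppose that the claim holds up to some $i<I$. The polymer fills the well at $x_i$ and exits on the left. Let $P(y)$ be the leftward stream of the new heap at $x_i-y$. For $1/\kappa\le y\le\kappa$, we have $P(y)=(1+o(1))c_0m_iy^3e^{-y^2}$. By \eqref{wall},
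\begin{equation}\label{climb}
\log W(x_i-y)=\log F_i+2x_iy-y^2+O(y)
\end{equation}
as long as $x_i-y\in J$. This includes the range $1/\kappa\le y\le0.6\,G_i/x_i$, where \eqref{orders} then gives
$$
\log\frac{P(y)}{W(x_i-y)}=G_i-2x_iy+O(\theta_iG_i).
$$
Let $y_\pm=(1\pm C_2\theta_i)G_i/(2x_i)$, with $C_2$ a large constant. Then $P(y)\ge3W(x_i-y)$ for $1/\kappa\le y\le y_-$, while $P(y_+)\le W(x_i-y_+)/3$.

The seed and the heaps at $x_l$, $l<i$, push to the left in this region. They are negligible when $y$ is within $1/\kappa$ of $[y_-,y_+]$. Indeed, $x_l-x_i\le CG_i/\kappa\le Cy$ by \eqref{wall}, so these heaps contribute at most $CP(y)\sum_{l<i}m_l/m_i=o(P(y))$. The seed contributes $O(p)=o(W(x_i-y))$. Their contributions to the derivative of the stream obey the same bounds multiplied by $C\kappa$.

Combining these facts with \eqref{push}, we see that the stream at $x_i-y$ is below $-k_iw_i$ for $(A-1)w_i\le y\le y_-$, and is positive for $y=y_+$. Let $x_{i+1}=x_i-y$ be the first point to the left of the polymer where it equals $-k_iw_i$. Then $y\in[y_-,y_+]$. By Lemma \ref{moves}(i) with $v=k_iw_i$ and $h=w_i$, the polymer moves to $x_{i+1}$ with probability at least $1/2$. From \eqref{climb} and \eqref{orders},
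$$
G_{i+1}=\Big(2G_i-\frac{G_i^2}{4x_i^2}\Big)(1+O(\theta_i))=\kappa^2\,\Psi(G_i/\kappa^2)\,(1+O(\theta_i)).
$$
The Lipschitz property of $\Psi$ now gives \eqref{track} for $i+1$.

On arrival, the stream at $x_{i+1}$ is $O(k_iw_i)=o(k_{i+1}w_{i+1})$. In particular, $P(y)=(1+o(1))F_{i+1}$. Within distance $1/\kappa$ of this point, $W$ and $P$ have logarithmic derivatives bounded by $3\kappa$. The derivative of the stream there is thus bounded by $(6e^3+o(1))\kappa F_{i+1}\le200k_{i+1}$. Within distance $Aw_{i+1}=o(1/\kappa)$, this derivative equals
$$
-(1+o(1))\big(2x_{i+1}+2y-3/y\big)F_{i+1}=-(1+o(1))k_{i+1},
$$
because $1/y=O(\kappa/G_i)=o(\kappa)$. This completes the induction.

\medbreak
The polymer fills the last well, at $x_I$, and this time exits on the right. Define $\kappa'$ so that the last heap has mass $e^{\kappa'^2}$. By \eqref{track} and \eqref{orders},
$$
\kappa'^2=\big(\tfrac54+o(1)\big)\kappa^2,\qquad x_I=\big(\sqrt{3/8}+o(1)\big)\kappa,\qquad x_{I-1}=\big(\sqrt{2/3}+o(1)\big)\kappa .
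$$
On $[x_I+1/\kappa,x_I+\kappa'/2]$, the stream of this heap is at least $e^{(15/16+o(1))\kappa^2}$. The measure $\mu+\nu$ also pushes to the right there, and the other heaps, the seed and the transit have total mass $e^{(2/3+o(1))\kappa^2}$. Together with \eqref{push}, this shows that the stream exceeds $k_Iw_I=e^{(5/16+o(1))\kappa^2}$ on $[x_I+(A-1)w_I,x_I+\kappa'/2]$. So the polymer moves to $x_I+\kappa'/2$ with probability at least $1/2$.

We check that it now stands on a hill of size $\kappa'$ centred at $x_I$. Let $\nu'$ be all the mass except the last heap and the background. It lies in $[-10\kappa,x_I+\kappa'/2]$, and $x_I-10\kappa'\le-10\kappa$. Its mass is at most $2e^{\kappa^2}\le e^{0.9\kappa'^2}$. For the last condition in \eqref{hill}, put $\xi=x_I+\kappa'\ge1.73\kappa$ and split $\int e^{-(\xi-z)^2}\nu'(dz)$ into three parts.
\begin{itemize}
\item The measure $\mu+\nu$ contributes at most $2e^{\kappa^2-(1.23\kappa)^2}$.
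\item The seed and the transit mass contribute at most $\kappa^2e^{-\kappa'^2/4}$.
\item A heap at $x_l=u\kappa$ with $l<I$ has $0.816\le u\le1+o(1)$, and contributes at most $\exp\{(2(1-u^2)-(1.73-u)^2+o(1))\kappa^2\}$. The function $2(1-u^2)-(1.73-u)^2$ is decreasing in this range, and is below $-0.16$ at $u=0.816$.
\end{itemize}
As $0.1\kappa'^2=(0.125+o(1))\kappa^2$, the sum is at most $e^{-0.1\kappa'^2}$ for large $\kappa$.

Finally, $\sum_ig_i\le\frac58\cdot\frac73<\frac32$, so $\sum_i\log m_i\le3\kappa^2$ for large $\kappa$. The whole sequence of operations has probability at least
$$
e^{-C\kappa^{1.8}}\,2^{-I}\prod_{i\le I}m_i^{-\eps}\ge e^{-4\eps\kappa^2}.\qedhere
$$
\end{proof}

\section{Concluding remarks}

We end with some comments on what the proof does and does not give.

\begin{itemize}
\item The sign condition $xf(x)\ge0$ and fast decay do not determine the scaling of the polymer. Theorem \ref{main} has no bearing on positive definite interactions, and it suggests that the assumption of positive definiteness in \cite{TTV} is more than a technical convenience.

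\item The condition $q>1$ is used in two ways. It makes the masses grow doubly exponentially from one generation to the next. It also ensures that the polymer leaves a well over a barrier of logarithmic height, which is what allows us to choose the side of the exit. Neither is available when $f'(0)>0$. It would be interesting to know whether every short-range repulsive interaction that is not positive definite gives a subdiffusive polymer. We do not settle the conjecture of Durrett and Rogers for general $f$, nor the question of the lattice slow phase raised in \cite{ETW2}.

\item We prove no lower bound on the range. In case (a), a trap that lasts for a time $T$ has width $O(\log\log T)$ and uses $O((\log\log T)^2)$ wells. One may therefore guess that the range is at most a power of $\log\log T$. Proving this would require control of the wells that the polymer meets on its own, outside a prescribed scenario.
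\end{itemize}

\end{document}
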